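# Periodic tilings for cardinality $pq$, and aperiodic tiles with four prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every translational tile of $\mathbb Z^d$ whose cardinality is a product of two distinct primes tiles periodically, and we characterize these tiles. In $\mathbb Z^3$, tiles of prime-square cardinality also tile periodically. In the opposite direction, in one fixed dimension there are aperiodic tiles with $4p^2$ points for every large prime $p$.

## 1. Introduction

A finite set $F\subset\mathbb Z^d$ is a *tile* if $F\oplus A=\mathbb Z^d$ for some set $A$, called a *complement*. A set or function is *periodic* if it is invariant under a subgroup of finite index. A tile is *aperiodic* if it has no periodic complement.

There are no aperiodic tiles in $\mathbb Z$ [9] or $\mathbb Z^2$ [2]. Greenfeld and Tao constructed one in high dimension [5] and proved undecidability for tilings by one tile [6]. Both phenomena are now known in $\mathbb Z^3$ [10, 4]. Greenfeld and Tao also asked how few prime factors the cardinality of an aperiodic tile can have [5, Question 10.4]. We count prime factors with multiplicity. The best previous results known to us are these.

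- Szegedy [11] showed that no aperiodic tile has prime cardinality or cardinality $4$.
- Tan and Zhang [12] excluded $9$ and $2q$, for $q$ an odd prime. They left open products of two distinct odd primes, and $p^2$ for $p\ge5$.
- For $|F|=pq$, Wang and Wang [13, §4] factored the tiling indicator on an invariant probability space. They obtained a periodic complement when one factor has suitable partial periods, and verified this for a particular $205$-point set. They also showed that a $pq$-point tile of a *finite* abelian group maps injectively to a tile of a cyclic group.
- Khetan [8] showed that a tile of $\mathbb Z^3$ with $p^2$ points has a complement that is a finite disjoint union of sets, each with a nonzero period.
- The constructions [5, 10] spend prime factors on each of many encoded functions. In [10] there are more than $200^2$ such functions.

We prove three theorems. For a character $\theta$ of $\mathbb Z^d$, write $\widehat F(\theta)=\sum_{f\in F}\theta(f)$.

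**Theorem 1.** Let $p\ne q$ be primes, let $d\geq1$, and let $F\subset\mathbb Z^d$ have $pq$ points. The following are equivalent.

(a) $F$ is a tile.

(b) There are characters $u$ of $p$-power order and $v$ of $q$-power order with $\widehat F(u)=\widehat F(v)=\widehat F(uv)=0$.

(c) $F$ has a complement invariant under a subgroup $\Lambda$ such that $\mathbb Z^d/\Lambda$ is cyclic of order $p^iq^j$ for some $i,j$.

**Theorem 2.** For every prime $p$, every tile of $\mathbb Z^3$ with $p^2$ points has a periodic complement.

**Theorem 3.** There are constants $d$ and $C$ such that, for every odd integer $p\ge C$ and every integer $r\ge C$, there is an aperiodic tile of $\mathbb Z^d$ with $4pr$ points. Moreover, with the dimension part of the input, tileability is undecidable for sets whose cardinality has the form $4p^2$ with $p$ prime.

Thus the answer to the question of Greenfeld and Tao is $2$, $3$ or $4$. It can be $2$ only through a cardinality $p^2$ with $p\ge5$, in dimension at least four. We do not settle that case, or the case of three prime factors.

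The proof of Theorem 1 is self-contained. Theorem 2 uses one theorem of [12], stated in §4. The undecidability assertion uses Berger's theorem [1] that it is undecidable whether a finite set of Wang tiles tiles the plane.

## 2. Preliminaries

For a finite nonempty set $F$ and an integer $s\ge1$, define commuting operators
$$F_sb(x)=\sum_{f\in F}b(x-sf).$$
Then $A$ is a complement exactly when $F_11_A=1$. We use the following observation several times.

> **(2.1)** If $c$ is a constant, $F_1b=c|F|$, and either $b\ge c$ everywhere or $b\le c$ everywhere, then $b=c$.

The first lemma is the standard dilation lemma; see [7, 11].

**Lemma 2.1.** Let $F\oplus A=\mathbb Z^d$, $a=1_A$, $n=|F|$ and $\gcd(s,n)=1$. Then $F_sa=1$. Also $F_{s\ell^k}a\equiv0\pmod\ell$ for every prime $\ell\mid n$ and every $k\ge1$.

*Proof.* If $F_sa=1$ and $\ell$ is any prime, the Frobenius congruence gives
$$F_{s\ell^k}a\equiv(F_s)^{\ell^k}a=n^{\ell^k-1}\pmod\ell .$$
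For $\ell\mid n$ this is the second assertion. For $\ell\nmid n$ it gives $F_{s\ell}a\ge1$. Since $F_1F_{s\ell}a=n$, (2.1) yields $F_{s\ell}a=1$. Induct on the number of prime factors of $s$. ∎

The second lemma is a form of the Coven–Meyerowitz complement [3].

**Lemma 2.2.** Let $|F|=pq$, where the primes $p,q$ may be equal. Let $u,v$ be characters of orders $p^i,q^j>1$. Suppose $\widehat F(u^kv^l)=0$ whenever $(k,l)\ne(0,0)$, $k$ is zero or prime to $p$, and $l$ is zero or prime to $q$. Then
$$A=\{x:\ 0\le\arg u(x)<2\pi/p,\ \ 0\le\arg v(x)<2\pi/q\}$$
is a complement of $F$.

*Proof.* The indicator of $\{0,\dots,p^{i-1}-1\}\subset\mathbb Z/p^i$ has mean $1/p$, and its Fourier coefficients vanish at the nonzero multiples of $p$. The same holds for $q$. So $1_A-1/(pq)$ is a linear combination of the listed characters $u^kv^l$, and $F_1$ annihilates each of them. ∎

## 3. Proof of Theorem 1

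If (b) holds, Galois conjugation gives the hypothesis of Lemma 2.2. Hence (c) holds with $\Lambda=\ker(uv)$. Clearly (c) implies (a).

Now assume $F\oplus A=\mathbb Z^d$, translate so that $0\in F$, and put $a=1_A$. Let
$$\mathcal S=\{s\ge1:\ q\mid s,\ p\nmid s\},\qquad \mathcal T=\{t\ge1:\ p\mid t,\ q\nmid t\}.$$

### Step 1: rectangles

The next lemma is a pointwise counterpart of the factorization in [13].

**Lemma 3.1.** For $z\in\mathbb Z^d$, $s\in\mathcal S$ and $t\in\mathcal T$, the set
$$R=\{(f,f')\in F\times F:\ z-sf-tf'\in A\}$$
is a product $S\times T$ with $|S|=q$, $|T|=p$ and $|S\cap T|=1$. In particular $F_sF_ta=pq$.

*Proof.* Since $s+t$ is prime to $pq$, Lemma 2.1 shows that $R$ meets the diagonal exactly once. By the same lemma, the number of pairs in $R$ with a given $f'$ is divisible by $q$, and the number with a given $f$ is divisible by $p$. So at least $q$ values of $f$ occur, each in at least $p$ pairs.

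Thus $F_sF_ta(z)=|R|\ge pq$ for every $z$. Since $F_1F_sF_ta=(pq)^2$, equality holds by (2.1). Therefore exactly $q$ values of $f$ occur. Symmetrically, exactly $p$ values of $f'$ occur, so $R$ is a product. ∎

### Step 2: connected components

For $x\in A$, let $\mathfrak S(x)$ be the family of sets
$$\{f\in F:\ x+s(f_0-f)\in A\},\qquad s\in\mathcal S,\ f_0\in F.$$
Define $\mathfrak T(x)$ in the same way using $\mathcal T$. Call a vector a *horizontal step* if it lies in $s(F-F)$ for some $s\in\mathcal S$, and a *vertical step* if it lies in $t(F-F)$ for some $t\in\mathcal T$.

Apply Lemma 3.1 at $z=x+sf_0+tf_0'$, where $(f_0,f_0')\in R$. This gives two facts.

1. If $S\in\mathfrak S(x)$ and $T\in\mathfrak T(x)$, then $|S|=q$, $|T|=p$ and $|S\cap T|=1$.
2. If $\delta$ is horizontal, $\delta'$ is vertical, and $x,\ x+\delta,\ x+\delta'\in A$, then $x+\delta+\delta'\in A$.

Join two points of $A$ if they differ by a step. By fact 2, a vertical step within $A$ does not change $\mathfrak S$, and a horizontal step does not change $\mathfrak T$. Fact 2 also lets us rearrange any path so that its vertical steps come first. Hence, for $x,y$ in one connected component, there is $x'\in A$ with $\mathfrak S(x')=\mathfrak S(x)$ and $\mathfrak T(x')=\mathfrak T(y)$. So every member of $\mathfrak S(x)$ meets every member of $\mathfrak T(y)$ exactly once.

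The *type* of a component is the pair $\bigl(\bigcup_x\mathfrak S(x),\bigcup_x\mathfrak T(x)\bigr)$, with $x$ ranging over the component. There are finitely many types, and $A$ has positive density. Choose a type $(\mathfrak S,\mathfrak T)$ such that the union $B$ of the components of that type has positive upper density.

Let $U,V\subset\mathbb C^F$ be spanned by the indicators of the members of $\mathfrak S$ and $\mathfrak T$, respectively. By bilinearity,
$$\sum_{f\in F}\phi(f)\psi(f)=\frac1{pq}\Bigl(\sum_{f\in F}\phi(f)\Bigr)\Bigl(\sum_{f\in F}\psi(f)\Bigr)\qquad(\phi\in U,\ \psi\in V).\tag{3.1}$$

It now suffices to find a character $u$ of $p$-power order with
$$u|_F\in U,\qquad\widehat F(u)=0.\tag{3.2}$$
The symmetric argument, with the same $B$, then gives $v$ of $q$-power order with $v|_F\in V$ and $\widehat F(v)=0$. Equation (3.1) gives $\widehat F(uv)=0$.

### Step 3: finding the character

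Put $b=1_B$ and $c=(F_pa-1)/p$. For every $s\in\mathcal S$ we have the following.

- For each $z$, the vector $(b(z-sf))_{f\in F}$ lies in $U$. Indeed, $B$ is a union of components, so this vector is zero or the indicator of a member of $\mathfrak S$.
- $F_sc=0$, by Lemma 3.1.
- $c=1-1/p$ on $A$, by fact 1 with $t=p$ and $f_0=0$.

Choose expanding cubes $Q_n$ along which $B$ has positive limiting density. On the dual torus, consider the complex measures
$$\frac1{|Q_n|}\Bigl(\sum_{x\in Q_n}b(x)\theta(x)\Bigr)\Bigl(\sum_{y\in Q_n}c(y)\overline{\theta(y)}\Bigr)\,d\theta .$$
Their total variations are bounded, by Cauchy–Schwarz and Parseval. Pass to a subsequence with weak-$*$ limit $\nu$. Then
$$\int\theta(g)\,d\nu(\theta)=\lim_n\frac1{|Q_n|}\sum_{y\in Q_n}b(y-g)c(y)\qquad(g\in\mathbb Z^d).$$
Taking $g=0$ and using the third property shows that $\nu\ne0$.

If $\lambda\in\mathbb C^F$ annihilates $U$, the first property shows that all Fourier coefficients of $\bigl(\sum_f\lambda_f\theta(sf)\bigr)\nu$ vanish. The Fourier coefficients of $\overline{\widehat F(\theta^s)}\,\nu$ are limits of averages of $b(y-g)F_sc(y)$, so they vanish too. Both measures are therefore zero. Fix $\theta$ in the support of $\nu$. Then $\theta^s$ satisfies (3.2) for every $s\in\mathcal S$.

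The closed group generated by $\theta$ is isomorphic to $\mathbb T^k\times\mathbb Z/m$ for some $k,m$. Choose $s_0\in\mathcal S$ divisible by the prime-to-$p$ part of $m$. The positive powers of $\theta^{mpq}$ are dense in $\mathbb T^k\times\{0\}$. So a subsequence of $(\theta^{s_0+jmpq})_{j\geq1}$ converges to a character $u$ with trivial $\mathbb T^k$-coordinate, and the order of $u$ is a power of $p$. All these exponents lie in $\mathcal S$, and (3.2) is a closed condition. Hence $u$ satisfies (3.2). ∎

## 4. Proof of Theorem 2

Let $X_F\subset\{0,1\}^{\mathbb Z^d}$ be the compact space of indicators of complements of $F$. We use the following result.

**Theorem** (Tan–Zhang [12, Theorem 1.2]). Let $d\ge2$. Suppose $X_F$ carries an ergodic shift-invariant probability measure for which the spectral measure of $a\mapsto a(0)$ is supported on finitely many torsion translates of one-dimensional subtori. Then $F$ has a periodic complement.

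Let $F\subset\mathbb Z^3$ be a tile with $p^2$ points, and fix an ergodic invariant measure on $X_F$. By Lemma 2.1, the spectral measure of $a(0)-p^{-2}$ is supported on
$$Z=\{\theta:\ \widehat F(\theta^s)=0\text{ for all }s\geq1\text{ prime to }p\}.$$

Call a partition of $F$ *adapted* to $\theta$ if $\theta$ maps each block bijectively onto a coset of the $p$-th roots of unity. A character with an adapted partition lies in $Z$.

Conversely, let $\theta\in Z$. The equations for $s=1+pj$ form a Vandermonde system, so $\theta$ sums to zero on each level set of $\theta^p$ in $F$. A vanishing sum of $p$-th roots of unity uses each root equally often. Hence $\theta$ has an adapted partition.

If $H$ is generated by the differences within its blocks, then $\theta H^\perp\subset Z\cap(pH)^\perp$. So $Z$ is a finite union of torsion translates of subtori, of dimensions $3-\operatorname{rank}H$. If every such $H$ has rank at least two, the quoted theorem applies.

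Otherwise some adapted partition $\Pi$ has $H=\mathbb Zh$ with $h\ne0$. Its blocks have the form $f+Th$, where $T$ is a complete residue system modulo $p$. So $\Pi$ is adapted to every character whose value at $h$ has order $p$.

**Claim.** There is $\eta\in Z$ of $p$-power order such that $\eta(h)$ does not have order $p$.

Suppose not. Choose $s$ prime to $p$ that kills the prime-to-$p$ parts of the finitely many torsion translations above. For $\theta\in Z$, the character $\theta^s$ lies in a translated subtorus contained in $Z$ in which characters of $p$-power order are dense. By continuity, $\theta(sh)$ has order $p$. Thus $\sum_{k=0}^{p-1}\theta(ksh)=0$ on $Z$. It follows that $\sum_{k=0}^{p-1}a(ksh)=1/p$ almost surely, which is impossible for an integer. This proves the claim.

Now define $u$ and $v$.

- If $\eta(h)=1$, let $v=\eta$, and let $u$ be any character of $p$-power order for which $u(h)$ has order $p$.
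- If $\eta(h)$ has order $p^{k+1}$ with $k\ge1$, let $u=\eta$ and $v=\eta^{p^k}$.

In both cases $v\in Z$, and $v$ is constant on the blocks of a partition adapted to $u$. These two properties give the hypothesis of Lemma 2.2, which supplies a periodic complement. ∎

## 5. From functional conditions to one tile

The proof of Theorem 3 follows the general plan of Greenfeld and Tao [5, 6]: encode an arithmetic puzzle by conditions on a function $g:\Gamma\to H$, and stack these conditions into one tile. Here we show that stacking and passing to a lattice together cost only one arbitrary large factor $r$. Section 6 gives the puzzle. Section 7 encodes it with $|H|=4p$.

**Lemma 5.1.** Let $E_0,\dots,E_m\subset\mathbb Z^k$ have $n$ points each. Suppose the list includes $E_0+e$ for each standard basis vector $e$. For every $r>5m^2$ there is a set $F\subset\mathbb Z^{k+1}$ of $nr$ points that has a (periodic) complement if and only if the $E_j$ have a common (periodic) complement.

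*Proof.* For $1\le j\le m$, place $E_j$ at the two *special* heights $j$ and $j+jm$. Place $E_0$ at all remaining heights in $\{0,\dots,r-1\}$, which we call *ordinary*. Let $F$ be the union of these layers. A common complement $A_0$ gives the complement $A_0\times r\mathbb Z$.

Conversely, let $A$ be a complement of $F$. If $|B|=|F|$ and $B-B\subset F-F$, then $1_B*1_A\le1$, so $A$ is a complement of $B$ by (2.1). We apply this to two kinds of set.

First take $B=E_0\times\{0,\dots,r-1\}$. All special heights lie in $[1,2m^2]$. So each $\delta\in[0,r)$ is a difference of ordinary heights, either $\delta-0$ or $(r-1)-(r-1-\delta)$. Hence $B-B\subset F-F$.

Next let $B^{(j)}$ be $B$ with layer $j$ replaced by $E_j$. The only differences still to check are those between layer $j$ and a special height $i\ne j$. Here $i+jm$ is ordinary: it is less than $r$, and the special heights congruent to $l\in[1,m]$ modulo $m$ are just $l$ and $l+lm$. So these differences occur in $F$ between heights $j+jm$ and $i+jm$.

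Subtract the tiling equations for $B^{(j)}$ and $B$. Every layer $A_t$ of $A$ then satisfies $1_{E_j}*1_{A_t}=1_{E_0}*1_{A_t}$ for all $j$. Taking $E_j=E_0+e$ shows that this function is a constant, necessarily a nonnegative integer. The equation for $B$ says that $r$ consecutive such constants sum to one. So some $A_t$ is a common complement. Both constructions preserve periodicity. ∎

Let $\Gamma$ be a finitely generated abelian group and $H\ne0$ a finite abelian group. A *test* is a list of $|H|$ pairs $(v_b,h_b)\in\Gamma\times H$. A function $g:\Gamma\to H$ *passes* it if, for every $\gamma\in\Gamma$, the values $g(\gamma+v_b)+h_b$ are all distinct.

**Lemma 5.2.** Suppose $\Gamma\times H$ is generated by $k$ elements and $t$ tests are given. For every $r>5(t+2k)^2$ one can construct a set of $r|H|$ points in $\mathbb Z^{k+1}$ that has a (periodic) complement if and only if some (periodic) function passes all the tests.

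*Proof.* Write $\Gamma\times H=\mathbb Z^k/\Lambda$, so that $\Lambda\ne0$. Let $E_0$ be a lift of $\{0\}\times H$, and add the following sets:

- for each test, a set of distinct lifts of the points $(-v_b,h_b)$;
- for each vector $\lambda$ in a basis of $\Lambda$, the set $E_0$ with one point moved by $\lambda$;
- the sets $E_0+e$.

Comparing the second kind with $E_0$ shows that a common complement is $\Lambda$-invariant. The equation for $E_0$ then says that it is the preimage of the graph of a function $g$. The first kind says exactly that $g$ passes the tests. Conversely, the preimage of any such graph is a common complement. Apply Lemma 5.1. ∎

From now on $p$ is an odd integer,
$$H=H_1\times H_2\times H_3=\mathbb F_2\times\mathbb F_2\times\mathbb Z/p,\qquad g=(g_1,g_2,g_3),$$
and $\partial_vg_i(\gamma)=g_i(\gamma+v)-g_i(\gamma)$. A test on some coordinates of $g$ becomes a test on $g$ if we let the other coordinates of $h_b$ run through all values.

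The next lemma is a version of the cycle test of [10].

**Lemma 5.3.** Let $\varnothing\ne I\subset\{1,2,3\}$, and let $v_i\in\Gamma$ and $c_i\in H_i$ for $i\in I$. Consider functions with $\partial_{v_j}g_i\equiv0$ for all distinct $i,j\in I$. For these functions, one test expresses the condition that at every $\gamma$ some $i\in I$ has $\partial_{v_i}g_i(\gamma)=c_i$.

*Proof.* Order $I$ cyclically, and write $i^-$ for the predecessor of $i$. For $b\in\prod_{i\in I}H_i$, let $\chi_i=1$ if $b_{i^-}=0$, and $\chi_i=0$ otherwise. Use the pairs $\bigl(\sum_i\chi_iv_i,\ (b_i-\chi_ic_i)_i\bigr)$.

Put $\alpha_i=\partial_{v_i}g_i(\gamma)-c_i$. The test asks that $b\mapsto(b_i+\chi_i\alpha_i)_i$ be injective. If some $\alpha_i=0$, we recover $b_i$ from the image, and then the other coordinates in cyclic order. Otherwise $b=0$ and $b=\alpha$ have the same image. ∎

With $|I|=1$, this expresses invariance of $g_i$ under any given vector.

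**Lemma 5.4.** Let $\ell,e\in\Gamma$ and $i\in\{1,2\}$. Two tests express the following condition. For every $\gamma$, the values $g_3(\gamma+t\ell)$, $0\le t<p$, are distinct, and the set $\{(g_i,g_3)(\gamma+t\ell):0\le t<p\}$ is unchanged when $\gamma$ is replaced by $\gamma+e$.

*Proof.* For $e'=0$ and for $e'=e$, require the $2p$ values
$$(g_i,g_3)(\gamma+t\ell)+(1,0),\qquad(g_i,g_3)(\gamma+e'+t\ell)\qquad(0\le t<p)$$
to be distinct. The first test says that the set is the graph of a function $\mathbb Z/p\to\mathbb F_2$. The second then says that the graphs at $\gamma$ and $\gamma+e$ coincide. ∎

## 6. The puzzle

A *system* consists of subgroups $V_1,\dots,V_m\le\mathbb Z^8$, a set $\Omega\subset\{0,1\}^m$, a set $J\subset\{1,\dots,m\}$, and nonconstant affine maps $\xi_j:\mathbb Z^8\to\mathbb F_2$ for $j\in J$.

A *solution* is a map $\sigma:\mathbb Z^8\to\Omega$ such that each coordinate $\sigma_j$ is $V_j$-invariant, and $\sigma_j\not\equiv0$ for $j\in J$. It is *regular* if $\sigma_j=\xi_j$ for all $j\in J$.

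**Proposition 6.1.** From a finite set $\mathcal W$ of Wang tiles one can compute a system with these properties.

(i) If $\mathcal W$ tiles the plane, there is a regular solution.

(ii) If there is a solution, $\mathcal W$ tiles the plane.

(iii) No solution is periodic.

The construction is a variant of the $p$-adic Sudoku of [5, 6], and of the Aanderaa–Lewis encoding of Wang tiles by valuations used in [6].

Let $R=\mathbb Z[\zeta]$, with $\zeta$ a primitive cube root of unity, so that $R/2R=\mathbb F_4$. Let $X=R^2$. An element of $R$ or $X$ is *odd* if it is nonzero modulo $2$.

Take the five *basic* linear forms $x_2$ and $x_1+\lambda x_2$, for $\lambda\in\{0,1,\zeta,\zeta^2\}$. Exactly one of them vanishes at each nonzero point of $\mathbb F_4^2$. Their *companions* are $2x_1+x_2$ and $x_1+(\lambda+2)x_2$. Let $\mathcal L$ consist of all ten forms. Every fibre of each form contains odd points.

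A basic form $L$ and its companion $L'$ agree modulo $2$, and $\ker L+\ker L'=L^{-1}(2R)$. This gives the following.

> **(6.1)** A function on $\{x:Lx\text{ is odd}\}$ that depends only on $Lx$, and also only on $L'x$, depends only on $Lx\bmod2$.

**Lemma 6.2.** Let $\epsilon$ map the odd points of $X$ to $\mathbb F_4^2$. Suppose that, for each $L\in\mathcal L$, the value $L\epsilon(x)$ depends only on $Lx$ when $Lx$ is odd. Then $\epsilon(x)=\alpha x+\beta$ for some $\alpha\in\mathbb F_4$ and $\beta\in\mathbb F_4^2$.

*Proof.* By (6.1), $L\epsilon(x)$ depends only on $Lx\bmod 2$ when this is nonzero. Hence $\epsilon$ is a function on $\mathbb F_4^2\setminus\{0\}$.

If $x,y\in\mathbb F_4^2$ are linearly independent, the basic form vanishing at $x-y$ is nonzero at $x$. So $\epsilon(x)-\epsilon(y)=\alpha_{xy}(x-y)$ for some scalar $\alpha_{xy}$. If $x,y,z$ are pairwise independent and not collinear, summing around the triangle shows that its three scalars agree.

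Let $y$ and $y'$ each be independent of $x$. The lines $0x$, $0y$, $0y'$, $xy$, $xy'$ cover at most $10+2+2$ of the $16$ points. A point $z$ outside them gives $\alpha_{xy}=\alpha_{xz}=\alpha_{xy'}$. The independence graph is connected, so all the scalars have one value $\alpha$, and $\epsilon(x)-\alpha x$ is constant. ∎

*Proof of Proposition 6.1.* Identify $\mathbb Z^8$ with $X\times X$. The unknowns are
$$t:X\times X\to\mathcal W,\qquad\mu:X\to\mathbb F_4^2,\qquad w:X\to X/4X\ \text{ with odd values},$$
and, for $L\in\mathcal L$,
$$\mu_L:R\to\mathbb F_4,\qquad c_L:R\to R/4R,\qquad t_L:R\times X\to\mathcal W .$$
Impose these rules for all $(x,y)$ and $L$.

- **(S0)** $L\mu(x)=\mu_L(Lx)$. If $\mu(x)\ne0$, then $w(x)\equiv\mu(x)\pmod2$.
- **(S1)** If $Lw(x)$ is odd, then $c_L(Lx)=Lw(x)$ and $t_L(Lx,y)=t(x,y)$.
- **(S2)** If $Lw(x)$ is twice an odd element, then $2c_L(Lx)=Lw(x)$, and the Wang tile $t_L(Lx,y)$ may stand immediately to the right of $t(x,y)$.

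Add a second copy of all unknowns except $t$. Impose on it the same rules, with the roles of $x,y$ exchanged and "above" in place of "to the right of".

Each unknown is a finite-valued function on $\mathbb Z^8$, invariant under a prescribed subgroup. The rules concern their values at a single point. Writing the values in binary therefore defines $\Omega$ and the $V_j$.

Finally, fix a nonzero additive map $\xi:\mathbb F_4^2\to\mathbb F_2$. For both copies, include the bits $\xi(\mu)$ and $1+\xi(\mu)$. These four bits form $J$, with affine maps $\xi(x)$, $1+\xi(x)$, $\xi(y)$, $1+\xi(y)$.

**(i)** Let $\tau:\mathbb Z^2\to\mathcal W$ be a Wang tiling, and let $\nu$ denote $2$-adic valuation. Choose an even point $o$ of the $2$-adic completion of $X$ with $Lo\notin R$ for all $L\in\mathcal L$. Write $x^*=x+o$ and $n^*=n+Lo$, and set
$$\mu(x)=x\bmod 2,\qquad w(x)=2^{-\nu(x^*)}x^*,\qquad t(x,y)=\tau(\nu(x^*),\nu(y^*)),$$
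$$\mu_L(n)=n\bmod2,\qquad c_L(n)=2^{-\nu(n^*)}n^*,\qquad t_L(n,y)=\tau(\nu(n^*),\nu(y^*)).$$
Define the second copy symmetrically. The hypotheses of (S1) and (S2) say that $\nu(Lx^*)-\nu(x^*)$ is $0$ and $1$, respectively. So all the rules hold.

**(ii)** Take a solution. By (S0) and Lemma 6.2, $\mu(x)=\alpha x+\beta$ at odd points. This extends to all $x$, because every fibre of every $L$ contains odd points. The bits in $J$ force $\alpha\ne0$. Lift $\alpha$ to $R$.

A *frame of level $k$* is a parametrization $x\mapsto o+2^kx$, with $o\in X$, such that $w(o+2^kx)\equiv\alpha x\pmod2$ for all odd $x$. By (S0) there is a frame of level $0$. We construct a frame of level $k+1$ from one of level $k$.

Work in the coordinates of the given frame, where (S1) and (S2) keep their form. For odd $x$, write $w(x)=\alpha x+2\epsilon(x)$. By (S1), Lemma 6.2 applies to $\epsilon$. Hence $w(x)=\tilde\alpha(x-o')$ modulo $4$ for all odd $x$, with $\tilde\alpha\equiv\alpha\pmod 2$ and $o'\in2X$. Move the origin to $o'$, which does not change the set of odd points.

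For odd $n\in R$, apply (S2) at an odd $x$ with $Lx=2n$. This gives $c_L(2n)\equiv\alpha n\pmod2$.

Now let $x$ be any odd point. At least three basic forms $L$ are odd at both $x$ and $w(2x)$. For these, (S1) gives
$$Lw(2x)=c_L(2Lx)\equiv\alpha Lx\pmod2 .$$
Therefore $w(2x)\equiv\alpha x\pmod 2$, and we have a frame of level $k+1$.

Let $X_k\subset X$ be the image of the odd points under the $k$-th frame. Fix $y$ and stay in the coordinates just used. By (S1) and (6.1), $t(x,y)=t(x',y)$ whenever $x,x'$ are independent modulo $2$. So $t(\cdot,y)$ is constant on $X_k$.

Choose odd $x,x'$ with $Lx=2$ and $Lx'=1$. By (S1), $t(2x',y)=t_L(2,y)$. By (S2), this tile may stand to the right of $t(x,y)$. So the value on $X_{k+1}$ may stand to the right of the value on $X_k$.

The second copy gives sets $Y_l$ with the analogous vertical property. The values of $t$ on the sets $X_k\times Y_l$ form a Wang tiling of a quadrant. By compactness, $\mathcal W$ tiles the plane.

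**(iii)** Let $M$ be odd. In the frame of level $k$, the function $w$ differs at $(1,0)$ and $(1,M)$. So $w$ is not invariant under $2^kMX$. ∎

## 7. Encoding a system with a fibre of order $4p$

**Proposition 7.1.** Given a system, one can compute $C_0$ with the following property. For every odd $p\ge C_0$ one can construct a group $\Gamma$ with at most $C_0$ generators, and at most $C_0$ tests for functions $\Gamma\to\mathbb F_2\times\mathbb F_2\times\mathbb Z/p$, such that:

(i) a (periodic) function passing the tests yields a (periodic) solution;

(ii) a regular solution yields a function passing the tests.

We divide $\Gamma$ into $p$ slices. The function $g_1$ assigns roles to the slices, $g_2$ stores different variables on different slices, and $g_3$ makes the stored values agree. A parity argument forces every role to occur.

### 7.1. The conditions

Put $M_0=\Omega$ and $V_0=0$. For $1\le j\le m$, let $M_j$ consist of the two partial assignments $j\mapsto0$ and $j\mapsto1$. Regard the $M_j$ as disjoint sets of partial maps $\{1,\dots,m\}\to\{0,1\}$.

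Choose distinct positive multiples of $8$, called $s_j$ for $0\le j\le m$ and $t_j$ for $j\in J$. Let $N$ exceed the largest of them by $9$ or $11$, chosen so that
$$n_0:=N+2+2|J|\equiv p\pmod4 .$$
Assume $p\ge5n_0$. For $j\in J$, choose $h_j\in\mathbb Z^8$ with $\xi_j(x+h_j)=\xi_j(x)+1$. Define:

- $K_1$, the $\mathbb F_2$-space with basis $e_1,e_3,\dots,e_N$;
- $K_2$, the $\mathbb F_2$-space with basis $e_0,e_2,\dots,e_{N-1}$ together with $d_\omega$ for $\omega\in\bigsqcup_jM_j$;
- $K_3=(\mathbb Z/p)^m$, with basis $\kappa_1,\dots,\kappa_m$.

Put $D_j=\sum_{\omega\in M_j}d_\omega$, and let
$$\Gamma=\mathbb Z^8\times\mathbb Z/p\times K_1\times K_2\times K_3 .$$
Its points are written $(x,z,k_1,k_2,k_3)$, and $z$ is the *slice*. We name some statements about a point of $\Gamma$:
$$P_i:\ \begin{cases}\partial_{e_i}g_1=1&(i\text{ odd}),\\ \partial_{e_i}g_2=0&(i\text{ even}),\end{cases}\qquad\qquad Q_s:\ \partial_{e_{s-1}+e_{s+1}}g_1=1\quad(s\text{ even}).$$

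Impose the following conditions everywhere.

- **(C1)** $g_1=g_1(z,k_1)$ and $g_2=g_2(x,z,k_2)$. The function $g_3$ is invariant under $e_1,e_2,\dots,e_{N-1}$ and all $d_\omega$.
- **(C2)** With the other coordinates fixed, $z\mapsto g_3$ is a bijection. The set of pairs $(g_1,g_3)$ obtained by varying $z$ is unchanged by translating the other coordinates by $e_N$. The set of pairs $(g_2,g_3)$ is likewise unchanged by $e_0$.
- **(C3)** $P_i\Rightarrow P_{i'}$ for all $0\le i<i'\le N$ of opposite parity, except for the pairs $(t_j-1,t_j)$. For those pairs we require only $P_{t_j-1}\Rightarrow\bigl(P_{t_j}\text{ or }\partial_{\kappa_j}g_3=1\bigr)$.
- **(C4)** For $0\le j\le m$: $Q_{s_j}\Rightarrow\partial_{D_j}g_2=1$, and $Q_{s_j}\Rightarrow\partial_vg_2=0$ for each $v$ in a basis of $V_j$.
- **(C5)** $\partial_{d_\omega}g_2=1\Rightarrow\partial_{\kappa_i}g_3=\omega(i)$, for each $\omega$ and each $i$ in its domain.
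- **(C6)** For $j\in J$: $Q_{t_j}\Rightarrow\partial_{h_j}g_2=0$, and $Q_{t_j+2}\Rightarrow\partial_{h_j}g_2=1$.

Lemma 5.3 expresses (C1), and Lemma 5.4 expresses (C2). Since $g_1,g_2$ are $\mathbb F_2$-valued, each implication in (C3)–(C6) is a disjunction of the kind in Lemma 5.3. Condition (C1) supplies the invariance that lemma needs. The numbers of generators and tests are bounded independently of $p$.

### 7.2. Proof of (i)

Let $g$ satisfy the conditions. By (C1), an implication between a statement about $g_1$ and one about $g_2$ strengthens automatically. For fixed $(x,z)$, if its hypothesis holds somewhere, then its conclusion holds everywhere. The same is true of its contrapositive.

Let $S_i(x)$ be the set of slices $z$ such that $P_i$ holds at $(x,z,0,0,0)$. For odd $i$ it does not depend on $x$.

**Parity.** We claim that for even $i$ with $2\le i<N$,
$$\sum_{z\notin S_i(x)}(-1)^{g_2(x,z,0)}=0.\tag{7.1}$$
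Consider
$$\Delta(k_2)=\sum_z\Bigl((-1)^{g_2(x,z,k_2)}-(-1)^{g_2(x,z,k_2+e_i)}\Bigr).$$
By (C2), $\Delta(e_0)=\Delta(0)$. If a slice contributes for some $k_2$, then $P_i$ fails there. By (C3), $P_1$ and hence $P_0$ fail everywhere over $(x,z)$. Thus $\partial_{e_0}g_2\equiv1$ there, and translation by $e_0$ reverses the sign of the contribution. So $\Delta(e_0)=-\Delta(0)$. Hence $\Delta(0)=0$, which is (7.1). As $p$ is odd, $|S_i(x)|$ is odd.

For odd $i\le N-2$, apply the same argument to $g_1$ and $e_N$, using $P_i\Rightarrow P_{N-1}\Rightarrow P_N$. It gives $\sum_{z\in S_i}(-1)^{g_1(z,0)}=0$, so $|S_i|$ is even.

**Every role occurs.** Let $s$ be even and $z\in S_{s+1}\setminus S_{s-1}$. Then $g_1(z,e_{s+1})\ne g_1(z,e_{s-1})$, so $Q_s$ holds at $k_1=e_{s-1}$. The consequences of $Q_s$ in (C4) or (C6) therefore hold on the whole slice, for every $x$.

For $s=s_j$ we have $S_{s-1}\subset S_s(x)\subset S_{s+1}$, and the inclusions are strict by parity. Choose $z_j\in S_{s+1}\setminus S_{s-1}$. On this slice $g_2$ is $V_j$-invariant and $\partial_{D_j}g_2\equiv1$.

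**Decoding.** Say that $x$ *asserts* $(i,c)$, for $c\in\{0,1\}$, if some slice $z$ satisfies $\partial_{\kappa_i}g_3(x,z,0,0,k_3)=c$ for all $k_3$. No $x$ asserts both $(i,0)$ and $(i,1)$. Otherwise the values of $g_3$ on two distinct slices would agree at some multiple of $\kappa_i$, contrary to (C2).

Restrict $g_2(x,z_j,\cdot)$ to the span of all the $d_\omega$. Call $\omega\in M_j$ *active* at $x$ if this restriction is not $d_\omega$-invariant. Since $\partial_{D_j}g_2\equiv1$, some $\omega\in M_j$ is active. By (C5), and since $g_3$ is invariant under this span, $x$ asserts $(i,\omega(i))$ for every active $\omega$ and every $i$ in its domain.

Taking $j=0$, we see that $x$ asserts exactly one value $\sigma_i(x)$ for each $i$, and that $\sigma(x)\in\Omega$. For $j\ge1$, the active members of $M_j$ depend only on $x+V_j$, so $\sigma_j$ is $V_j$-invariant. If $g$ is periodic, then so is $\sigma$.

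**Nonvanishing.** Suppose $j\in J$ and $\sigma_j\equiv0$. Write $t=t_j$ and $h=h_j$. By (C3), a slice in $S_{t-1}\setminus S_t(x)$ would make $x$ assert $(j,1)$. Hence, for all $x$,
$$S_{t-1}\subset S_t(x)\subset S_{t+1}\subset S_{t+2}(x)\subset S_{t+3}.$$
By (C6), $\partial_hg_2\equiv0$ on the slices in $S_{t+1}\setminus S_{t-1}$, and $\partial_hg_2\equiv1$ on those in $S_{t+3}\setminus S_{t+1}$. In particular, $S_t(x)$ and $S_{t+2}(x)$ are the same at $x=0$ and at $x=h$.

Let $\alpha$ and $\beta$ be the sums of $(-1)^{g_2(0,z,0)}$ over $S_{t+1}\setminus S_t(0)$ and over $S_{t+2}(0)\setminus S_{t+1}$, respectively. Subtract the equations (7.1) for $i=t$ and $i=t+2$. At $x=0$ this gives $\alpha+\beta=0$, and at $x=h$ it gives $\alpha-\beta=0$. But $\alpha$ is a sum of an odd number of signs, so $\alpha\ne0$. This contradiction shows that $\sigma$ is a solution. ∎

### 7.3. Proof of (ii)

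Let $\sigma$ be a regular solution, and let $\omega_j(x)$ be the member of $M_j$ that agrees with $\sigma(x)$. We will take
$$g_3=\pi_{x,a,b}(z)+\sum_{i=1}^m\sigma_i(x)k_{3,i}.\tag{7.2}$$
Here $a$ is the $e_N$-coordinate of $k_1$, $b$ is the $e_0$-coordinate of $k_2$, and the permutations $\pi_{x,a,b}$ will be chosen last. For any choice, $g_3$ satisfies (C1) and $\partial_{\kappa_i}g_3=\sigma_i(x)$.

**The basic slices.** For $0\le y\le N+1$, define linear forms $\lambda_y$ on $K_1$ and $\eta_y$ on $K_2$ by
$$\lambda_y(e_i)=1\iff i\ge y,\qquad\eta_y(e_i)=1\iff i<y,\qquad\eta_y(d_\omega)=0 .$$
On slice $y$ put $g_1=\lambda_y+y$ and $g_2=\eta_y+y+\rho_y$, modulo $2$, where
$$\rho_y(x,k_2)=\begin{cases}\text{the }d_{\omega_j(x)}\text{-coordinate of }k_2&\text{if }s_j-1\le y\le s_j+2,\\ \xi_j(x)&\text{if }t_j+2\le y\le t_j+4,\\ 0&\text{otherwise.}\end{cases}$$
On this slice, $P_i$ holds exactly when $i\ge y$, which gives (C3). The statement $Q_s$ holds exactly when $y\in\{s,s+1\}$, so (C4) and (C6) follow from the definition of $\rho_y$. Condition (C5) holds because $\omega_j(x)$ agrees with $\sigma(x)$.

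For each $j\in J$, with $t=t_j$, add two *spare* slices indexed by $\epsilon\in\mathbb F_2$:
$$g_1=\lambda_{t-1}+\epsilon,\qquad g_2=\begin{cases}\eta_{t-1}+\epsilon&\text{if }\xi_j(x)=0,\\ \eta_{t+1}&\text{if }\xi_j(x)=1.\end{cases}$$
On these, (C4)–(C6) are vacuous. Among the implications $P_i\Rightarrow P_{i'}$ with $i<i'$, only $P_{t-1}\Rightarrow P_t$ can fail. It fails only when $\sigma_j(x)=\xi_j(x)=1$, which (C3) permits. We now have $n_0$ *basic* slices in all.

**Balance.** Fix $x$. We claim that the multiset of functions $g_1(z,\cdot)$ on the basic slices is invariant under translation by $e_N$, and that the multiset of functions $g_2(x,z,\cdot)$ is invariant under translation by $e_0$.

Translation by $e_N$ fixes $g_1$ on slice $N+1$ and adds $1$ on all other slices. It therefore swaps the functions within the pairs $\{0,1\},\dots,\{N-1,N\}$ and within each spare pair.

Translation by $e_0$ fixes $g_2$ on slice $0$ and adds $1$ on all other slices. It swaps the functions within the pairs $\{1,2\},\dots,\{N,N+1\}$ and within each spare pair, with one exception. When $\xi_j(x)=1$, slices $t_j+1$ and $t_j+2$ both carry $\eta_{t_j+1}+1$. In that case both spare slices carry $\eta_{t_j+1}$, and the two pairs are exchanged. This proves the claim.

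**The remaining slices.** For $a,b\in\mathbb F_2$ put
$$\alpha_z^a=g_1(z,\cdot+ae_N),\qquad\beta_z^b=g_2(x,z,\cdot+be_0).$$
Let $W^{a,b}$ be the multiset of pairs $(\alpha_z^a,\beta_z^b)$ over the basic slices. By balance, neither its multiset of first entries nor its multiset of second entries depends on $(a,b)$.

Fill the remaining $p-n_0$ slices with quadruples. Each quadruple consists of the translates of one basic slice by $0$, $e_0$, $e_N$ and $e_0+e_N$. Use every basic slice at least once, and make the same choices for all $x$. This is possible since $p\ge5n_0$ and $p\equiv n_0\pmod4$. The new slices also satisfy (C3)–(C6).

**The permutations.** Over all $p$ slices, the multiset of pairs $(\alpha_z^a,\beta_z^b)$ is
$$W^{a,b}+W^{1,0}+W^{0,1}+W',$$
where $W'$ does not depend on $(a,b)$. Checking the four values of $(a,b)$ gives the identity
$$W^{a,b}+W^{1,0}+W^{0,1}=W^{b,a}+W^{a,1-a}+W^{1-b,b}.$$
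Each multiset on the right can be listed with first entries independent of $a$ and second entries independent of $b$:

- For $W^{b,a}$, use its defining list $(\alpha_z^b,\beta_z^a)$.
- The multiset $W^{a,1-a}$ does not involve $b$, and by balance its first entries can be kept in a fixed order.
- The multiset $W^{1-b,b}$ does not involve $a$, and by balance its second entries can be kept in a fixed order.

So the whole multiset has a listing $(\phi_l^b,\psi_l^a)_{l\in\mathbb Z/p}$. Choose a permutation $\pi_{x,a,b}$ that sends each slice $z$ to an index $l$ with $(\alpha_z^a,\beta_z^b)=(\phi_l^b,\psi_l^a)$, and define $g_3$ by (7.2).

Write $k_1=k_1'+ae_N$. As $z$ varies, the pairs $(g_1,g_3)$ form the set
$$\Bigl\{\Bigl(\phi_l^b(k_1'),\ l+\sum_i\sigma_i(x)k_{3,i}\Bigr):\ l\in\mathbb Z/p\Bigr\},$$
which does not depend on $a$. Likewise the set of pairs $(g_2,g_3)$ does not depend on $b$. This is (C2). ∎

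### 7.4. Proof of Theorem 3

Let $\mathcal W$ consist of one Wang tile that matches itself, and apply Propositions 6.1 and 7.1. For every odd $p\ge C_0$, some function passes the resulting tests, but no periodic function does. Apply Lemma 5.2 with $k=C_0+3$. For every $r>5(3C_0+6)^2$ it gives an aperiodic tile with $4pr$ points in $\mathbb Z^{C_0+4}$.

For an arbitrary $\mathcal W$, compute the corresponding $C_0$, choose a prime $p>5(3C_0+6)^2$, and take $r=p$. The resulting set has $4p^2$ points, and it is a tile exactly when $\mathcal W$ tiles the plane. Berger's theorem gives undecidability. ∎
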